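# Every Rational Hyperbolic Cubic is a Linear Section of a Matroid with the Half-plane Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every hyperbolic cubic with rational coefficients, in any number of variables, is obtained by a linear substitution from the basis generating polynomial of a rank three matroid with the half-plane property. Hence the generalized Lax conjecture for matroids of rank three is equivalent to the conjecture for all rational cubics. We also obtain a matroid with the half-plane property none of whose Rayleigh differences is a sum of squares, even after multiplication by a positive definite form.

## 1. Introduction

A matroid $M$ has the *half-plane property* if its basis generating polynomial $h_M=\sum_B\prod_{i\in B}x_i$ is hyperbolic with respect to every positive vector. These matroids were introduced by Choe, Oxley, Sokal and Wagner [7]. By Brändén [5], the property is equivalent to the nonnegativity of the Rayleigh differences
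$$\Delta_{ij}h_M=\partial_ih_M\cdot\partial_jh_M-h_M\cdot\partial_i\partial_jh_M .$$
Kummer and Sert [15] classified such matroids on at most eight elements, combining a criterion of Wagner and Wei [22] with sums of squares certificates. They also proposed these matroids as test cases for the *generalized Lax conjecture*, which says that every hyperbolicity cone is spectrahedral. Matroids had already provided counterexamples to a stronger conjecture [6, 3].

This raises the question of how much of the theory of hyperbolic polynomials is visible in matroids. One might expect very little, since $h_M$ is multiaffine, has coefficients $0$ and $1$, and has a highly structured support. Our main result (Theorem 5.2) shows that in degree three these conditions are no restriction. For every hyperbolic cubic $f$ with rational coefficients there are a rank three matroid $M$ with the half-plane property and a linear map $L$ such that
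$$f=h_M\circ L,$$
and the hyperbolicity cone of $f$ is the preimage of that of $h_M$. No power, cofactor or limit is needed, and $f$ may have arbitrary singularities.

This is a Lax theorem for cubics in any number of variables. By [11, 16], a ternary hyperbolic cubic is a linear section of the symmetric $3\times3$ determinant, that is, of $h_{M(K_4)}$. In more variables there are hyperbolic cubics no power of which has a definite determinantal representation [21, 4], so other matroids are needed.

The generalized Lax conjecture and its version for spectrahedral shadows were recently disproved in high degree [19, 20], by polynomials that do not come from matroids. The conjecture holds for strictly hyperbolic polynomials [14] and for cubics in five variables [18]. We do not decide whether all matroids with the half-plane property are spectrahedral. We show that in rank three this is equivalent to the same question for all rational cubics (Corollary 5.3).

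Kummer and Sert suspected that certain matroids have Rayleigh differences which are nonnegative but not sums of squares [15, §6]. In Corollary 5.4 we show that this can happen for all pairs of elements at once, already in rank three. Our matroids are random and very large, so we make no claim about their nine-element candidates.

## 2. Cubics and triple systems

For a real cubic form $q$ we put
$$\|q\|=\max_{|x|=1}q(x),\qquad H_q(t,x)=t^3-3t|x|^2+2q(x).$$
We use Gårding's results [10] that a hyperbolicity cone is convex and that every interior point is a direction of hyperbolicity with the same cone. The following normal form appears in [21, 18].

**Lemma 2.1.** *The cubic $H_q$ is hyperbolic with respect to $(1,0)$ if and only if $\|q\|\le1$. The interior of its cone is then $\{t>|x|,\ H_q>0\}$. If a rational cubic $f$ is hyperbolic with respect to a rational vector $e$, then $f=f(e)\,H_q\circ A$ for a rational $q$ with $\|q\|\le1$ and a linear map $A$ with $Ae=(1,0)$.*

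*Proof.* The first two claims follow because the critical points of $H_q(\cdot,x)$ are $\pm|x|$. In suitable rational coordinates $f/f(e)=t^3-3tb(x)+2q_0(x)$, where $b\ge0$ and $|q_0|\le b^{3/2}$. Write $b=|A_0x|^2$ with a rational matrix $A_0$. The polynomial $q_0$ is bounded, hence constant, on the cosets of $\ker A_0$. So it defines a cubic on the image of $A_0$, which we compose with the orthogonal projection onto that image. ∎

**Definition 2.2.** A *triple system* $\mathcal T$ is a family of 3-subsets of a finite set of points, any two of which share at most one point. Two points are *collinear* if they lie in a common triple. A *triangle* consists of three triples meeting pairwise in three different points. We say that $\mathcal T$ has *girth at least five* if its point–triple incidence graph has no cycle of length at most eight. We put
$$Q_{\mathcal T}(x)=\sum_vx_v^3-3\sum_{T\in\mathcal T}x^T,\qquad x^T=\prod_{v\in T}x_v .$$

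On four or more points, the triples of $\mathcal T$ are the non-bases of a simple matroid $M(\mathcal T)$ of rank three.

**Lemma 2.3.** *Let $M=M(\mathcal T)$ and $Q=Q_{\mathcal T}$. Then $6h_M(x)=H_Q(\sum_vx_v,x)$. If $\|Q\|\le1$, then $M$ has the half-plane property, and its hyperbolicity cone is the preimage of the cone of $H_Q$.*

*Proof.* The identity is Newton's formula for the third elementary symmetric polynomial. Since $H_Q(t,e_v)=(t-1)^2(t+2)$, every $(1,e_v)$ lies in the cone of $H_Q$. Hence $(\sum_v x_v,x)$ lies in this cone for every positive $x$. It is an interior point because $h_M(x)>0$. ∎

**Definition 2.4.** Let $\mathcal S$ be a triangle-free triple system, whose points we call *nodes*. An *inflation* of $\mathcal S$ is obtained as follows. Replace every node by a triple system of girth at least five. Then replace every triple of $\mathcal S$ by one *connecting triple* with a point in each of its three nodes.

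A *cherry* is a pair of triples of $\mathcal S$ with a common node, its *centre*. The other four nodes are its *ends*. For a vector $x$ on the points of an inflation, let $\rho_a$ be the norm of its part in the node $a$. We call $\mu_a=\rho_a^2$ the *mass* of $a$, and put
$$\Omega=\sum_{\{a,b\}\text{ not collinear}}\mu_a\mu_b,\qquad \Xi=\sum_{\text{cherries}}\ \prod_{\text{ends }a}\rho_a .$$

Since $\mathcal S$ is triangle-free, ends in different triples of a cherry are never collinear.

**Lemma 2.5.** *The cubic $Q$ of an inflation satisfies $|x|^4-|\tfrac13\nabla Q(x)|^2\ge2(\Omega-\Xi)$. In particular, $1-Q(x)^2\ge2(\Omega-\Xi)$ for $|x|=1$.*

*Proof.* Write $\frac13\nabla Q=P-R$, where $R_v=\sum x_ux_w$ is summed over the connecting triples $\{u,v,w\}$. Suppose first that the part of $P$ in every node $a$ has norm at most $\mu_a$.

For a point $v$ in the node $a$ write $\mu_v=\mu_a=x_v^2+\nu_v$. Then $|P_v-x_v^2|\le\nu_v/2$. Expanding the square shows that $|x|^4-|P-R|^2-2(\Omega-\Xi)$ is at least the sum, over the connecting triples $\{u,v,w\}$, of
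$$\sum_{\rm cyc}\bigl(2\mu_u\mu_v+2P_wx_ux_v-x_u^2x_v^2\bigr)\ \ge\ (x_ux_v+x_ux_w+x_vx_w)^2 .$$
This proves the inequality under our supposition.

The supposition holds when all nodes are single points. In a system of girth at least five, a noncollinear pair occurs among the ends of at most one cherry, so $\Xi\le\Omega/4$ by the AM–GM inequality. Such a system therefore satisfies $|\frac13\nabla Q|\le|x|^2$, and so the supposition always holds. The last claim follows from Euler's identity. ∎

## 3. Estimates for sparse systems

Every triple carries a circle of unit vectors with $Q=1$. Near these vectors an approximate bound on $Q$ is not enough, so we first prove an exact one.

For a node $p$, we call a node *far* if it is neither equal to $p$ nor collinear with $p$. A triple with two nodes that are not far contains $p$.

**Lemma 3.1.** *For every $K$ there is $\eta_0>0$ with the following property. Let $\mathcal S$ be triangle-free with $\sum_{T\in\mathcal S}\rho^T\le K|\rho|^3$ for all $\rho\ge0$. Let $x$ be a unit vector on an inflation whose mass outside some triple or single node $L$ is at most $\eta_0$. Then $Q(x)\le1$.*

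*Proof.* Let $\eta_0\le\frac14$ and let $p$ be the heaviest node of $L$, so that $\mu_p\ge\frac14$. Let $r$ be the restriction of $\rho$ to the far nodes. Then $\Omega\ge\Omega'+\mu_p|r|^2$, where $\Omega'$ is the contribution of the pairs of nodes collinear with $p$. The bilinear map
$$\beta(\rho,\rho')_v=\sum_{\{v,a,b\}\in\mathcal S}(\rho_a\rho'_b+\rho_b\rho'_a)$$
has norm $O(K)$. We bound $\Xi$ according to the centre $v$.

The cherries with $v=p$ contribute at most $\Omega'/4$.

If $\{p,v,v'\}$ is a triple, then every other triple through $v$ has two far nodes. So the centre $v$ contributes at most $\frac12\rho_p\rho_{v'}\beta(r,r)_v+\beta(r,r)_v^2$. No far node is collinear with two nodes of $L$, so the first terms sum to at most $\frac12\mu_p|r|^2$ over $v\in L$. All remaining terms sum to $O_K(\sqrt{\eta_0})|r|^2$.

If $v$ is far, then every triple through $v$ has a second far node, and at most one of these triples meets $L$. Put $\beta_1=\beta(\rho|_L,r)$ and $\beta_2=\beta(\rho-\rho|_L,r)$. The far centres contribute at most $|\beta_1||\beta_2|+|\beta_2|^2=O_K(\sqrt{\eta_0})|r|^2$.

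Thus $\Xi\le\Omega$ for small $\eta_0$, and Lemma 2.5 applies. ∎

From now on the nodes are split into two sets $\mathcal A$ and $\mathcal C$, and every triple has two nodes in $\mathcal A$ and one in $\mathcal C$.

**Definition 3.2.** Give one *token* to each node of $\mathcal A$ and two to each node of $\mathcal C$. The system is *orientable* if every triple can be assigned two tokens of its own nodes, with no token assigned twice.

**Lemma 3.3.** *An inflation of an orientable triangle-free system satisfies $\|Q\|\le1$. If $|x|=1$ and $Q(x)\ge1-\xi$, then the mass outside some triple or single node is $O(\xi^{1/4})$, with an absolute constant.*

*Proof.* For nodes $u,v$ put $k(u,v)=\frac12$ if $v\in\mathcal C$. If $v\in\mathcal A$, put $k(u,v)=1$ for $u\in\mathcal A$ and $k(u,v)=\frac34$ for $u\in\mathcal C$. Give each token of $u$ the budget $\sum_v k(u,v)\mu_u\mu_v$, summed over the nodes $v\ne u$ not collinear with $u$. The budgets add up to $2\Omega$.

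Suppose that $T$ holds a token of $u$, and that $u$ is an end of the cherry $\{T,T'\}$. Then this token pays $k(u,v)\mu_u\mu_v$ to the cherry for each end $v\in T'$. As there are no triangles, the token and $v$ determine the cherry. So no budget is exceeded.

Let $\Pi$ be the product of $\rho$ over the ends of a cherry, and let $\lambda=\sqrt{9/8}$. Let $|x|=1$ and let $p$ be a node of largest mass.

Suppose that the centre is in $\mathcal C$, with ends $a,b\in T$ and $a',b'\in T'$. If one triple holds the tokens of both its ends, then the cherry receives at least $4\Pi$. Otherwise each triple holds one token of the centre and one of an end, say $a$ and $a'$. The cherry then receives
$$\mu_a\mu_{b'}+\mu_{a'}\mu_b+2\mu_a\mu_{a'}.\tag{I}$$

Suppose next that $T=\{a,b,c\}$ and $T'=\{a,b',c'\}$ with $c,c'\in\mathcal C$. We may assume that $T'$ does not hold the token of $a$. There are four cases.

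| $T$ holds | $T'$ holds | The cherry receives at least |
|---|---|---|
| a token of $c$ | $c',c'$ | $\frac34\mu_c\mu_{b'}+\frac32\mu_b\mu_{c'}$ |
| a token of $c$ | $b',c'$ | $\mu_b\mu_{b'}+\mu_c\mu_{c'}+\frac34\mu_c\mu_{b'}+\frac34\mu_b\mu_{c'}$ |
| $a,b$ | $b',c'$ | $2\mu_b\mu_{b'}+\frac12\mu_c\mu_{c'}+\frac12\mu_c\mu_{b'}+\frac54\mu_b\mu_{c'}$ |
| $a,b$ | $c',c'$ | $\mu_b\mu_{b'}+\mu_c\mu_{c'}+2\mu_b\mu_{c'}$ (II) |

By AM–GM, cherries of types (I) and (II) receive at least $2\Pi$, and all others at least $2\lambda\Pi$. Hence $\Xi\le\Omega$ and $\|Q\|\le1$.

If a token of $p$ pays to a cherry of type (I) or (II), then maximality of $\mu_p$ shows that this cherry receives at least $2\sqrt3\,\Pi$. With $\gamma=1-1/\lambda$ we obtain
$$\Omega-\Xi\ge\tfrac\gamma4\,\mu_p\cdot\mu(\text{far nodes}).\tag{1}$$

The pairs $\{a,a'\}$ of different cherries of type (I) are disjoint, so these cherries contribute at most $\mu_p/2$ to $\Xi$. In type (II), the centre $a$ determines $b=b(a)$ and $c$, and the map $a\mapsto b(a)$ is injective. Let $\mathcal C_a$ be the set of nodes $c'$ occurring with $a$. Each $c'$ lies in at most two of these sets. So type (II) contributes at most $\rho_p\sum_a\rho_{b(a)}\mu(\mathcal C_a)^{1/2}\le\sqrt2\rho_p$.

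The collinearity graph contains no $K_4$. By the Motzkin–Straus theorem [17], the sum of $\mu_u\mu_v$ over its edges is at most $\frac13$. Hence $\Omega\ge\frac16-\frac{\mu_p}2$, and
$$\Omega-\Xi\ge\gamma\bigl(\tfrac16-\tfrac{\mu_p}2\bigr)-2\rho_p.\tag{2}$$

Now let $Q(x)\ge1-\xi$ with $\xi$ small, so that $\Omega-\Xi\le\xi$. By (2), $\mu_p$ is bounded below. By (1), the far nodes have mass $O(\xi)$. Set $x$ to zero on them and normalize. Since $|\nabla Q|\le3$ on the unit ball, we still have $Q\ge1-O(\sqrt\xi)$.

For the new vector only cherries with centre $p$ contribute to $\Xi$. Thus $\Xi\le\Omega/4$ and $\Omega=O(\sqrt\xi)$. Let $m_T$ be the mass of $T\setminus\{p\}$ for $T\ni p$. The claim follows from
$$2\Omega=\Bigl(\sum m_T\Bigr)^2-\sum m_T^2\ge\Bigl(\sum m_T-\max m_T\Bigr)^2.\qquad∎$$

## 4. A random construction

Let $\mathcal N$ be a triple system of girth at least five whose points are partitioned into *blocks*. Let $Z$ be the space of vectors that are constant on blocks. Its orthonormal coordinates $z_I$ are $\sqrt{|I|}$ times the value on the block $I$. We assume that the partition is *equitable*, meaning that $\nabla Q_{\mathcal N}(Z)\subseteq Z$.

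Let $\mathcal P$ be a nonempty set of pairs $P=(I,J)$ of blocks, where $I=J$ is allowed. For each $P$ let $g_P\in\mathbb Q[\theta]$ have degree at most one, with $g_P(0)>0$. On $Z\oplus\mathbb R^{\mathcal P}$ consider the cubic
$$F_\theta(z,c)=\theta\,Q_{\mathcal N}(z)-3\sum_{P=(I,J)}\sqrt{g_P(\theta)}\;c_Pz_Iz_J .$$

**Theorem 4.1.** *Assume that $\|F_\theta\|\le1$ for all small $\theta>0$. Then there is an integer $\ell$ such that the following holds for infinitely many $N$, with $\theta=N^{-1/2}$. There are a triple system $\mathcal T$ on a set $E$ with $\|Q_{\mathcal T}\|\le1$ and a linear isometry $\iota:Z\oplus\mathbb R^{\mathcal P}\to\mathbb R^E$ such that:*

1. *$Q_{\mathcal T}\circ\iota=F_\theta$ and $(\nabla Q_{\mathcal T})\circ\iota=\iota\circ\nabla F_\theta$.*
2. *The coordinates of $\iota(z,c)$ have absolute value at most $\theta|(z,c)|$, and their sum is*
$$\sqrt N\sum_I\sqrt{|I|}\,z_I+\frac{3N}\ell\sum_{P=(I,J)}\sqrt{|I||J|g_P}\;c_P .$$

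In this section $C$ and the constants in $O(\cdot)$ depend only on $\mathcal N$ and the $g_P$. We fix a small $\varepsilon>0$. The symbols $o(\cdot)$ and $\ll$ refer to $N\to\infty$ with all other choices fixed.

### 4.1. The template

To avoid triangles we use a dense graph with many induced matchings, in the spirit of [2].

Let $\Gamma$ be a triangle-free regular graph whose nontrivial eigenvalues have absolute value at most $\varepsilon^2$ times its degree. Such graphs exist by [1]. Let $\gamma$ be its degree divided by its order. Choose a common multiple $\ell$ of the numbers $3|I||J|$ with $\ell\gamma\ge\varepsilon^{-2}$. Then choose $k\ge\ell$ with $2^{-k}|\Gamma|^2\le\varepsilon^2$.

Equip $\mathbb F_2^{2k}$ with a symplectic form, and put $\Theta=\Gamma\times(\mathbb F_2^{2k}\setminus0)$. Join $(\xi,\alpha)$ and $(\xi',\alpha')$ if $\xi\xi'$ is an edge of $\Gamma$ and $\langle\alpha,\alpha'\rangle=1$. This graph is regular and triangle-free, of density at least $\gamma/2$.

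A *frame* is a sequence $(u_i,u_i')_{i\in[\ell]}$ of directed edges whose second coordinates span pairwise orthogonal planes. Every frame is an induced matching. Let $\mathcal F$ be the set of frames. By Witt's theorem, each edge of a uniformly random frame is uniformly distributed, and the second coordinates of any two edges form a uniformly distributed pair of orthogonal hyperbolic pairs.

**Lemma 4.2.** *Let $Y_i,Y_i':\Theta\to\mathbb R$ have mean square at most one, and let $R\subseteq[\ell]$. For a uniformly random frame put $X_i=Y_i(u_i)Y_i'(u_i')-\mathbb EY_i\,\mathbb EY_i'$. Then $\mathbb E(\frac1\ell\sum_{i\in R}X_i)^2=O(\varepsilon^2)$.*

*Proof.* We have $\mathbb EX_i^2=O(1/\gamma)$, so it suffices to show that $\mathbb EX_iX_j=O(\varepsilon^2)$ for $i\ne j$. For this we show that a product of four functions of mean square at most one, evaluated at $u_i,u_i',u_j,u_j'$, has expectation within $O(\varepsilon^2)$ of the product of their means.

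Fix the first coordinates. The density of the four second coordinates is proportional to a product of six factors $1\pm(-1)^{\langle\alpha,\beta\rangle}$, one for each pair. Expand this product. In a nonconstant term, choose a pair that occurs and fix the other two variables. The averaging operator with kernel $(-1)^{\langle\alpha,\beta\rangle}$ has norm $2^{-k}$, so this term contributes $O(2^{-k}|\Gamma|^2)$. We may therefore replace each function by its mean over the second coordinate. The first coordinates form two independent edges of $\Gamma$, and the eigenvalue bound gives the claim. ∎

### 4.2. The triple system

Let $\sqrt N$ be a large and sufficiently divisible integer. Then
$$n=\frac N{|\Theta|},\qquad d_P=\frac{3|I||J||\Theta|}{|\mathcal F|\ell^2}\,g_P(\theta)N,\qquad m_P=d_Pn$$
are positive integers. Put $\mathcal A=\Theta\times\mathbb Z_n$.

For each $P\in\mathcal P$, each frame $\tau=(u_i,u_i')_i$ and each $i$, we choose a set $D\subseteq\mathbb Z_n$ of size $d_P$. It defines the set $\mathcal E(P,\tau,i)$ of the $m_P$ pairs $((u_i,a),(u_i',a+s))$ with $a\in\mathbb Z_n$ and $s\in D$.

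Altogether there are $O(N^2/\ell)$ pairs, evenly distributed over the edges of $\Theta$. So they make up a fraction $\sigma=O(\varepsilon^2)$ of the $n^2$ pairs above each edge. We choose the sets $D$ uniformly at random, subject to the condition that no unordered pair occurs twice.

Let $\mathcal C$ consist of all $(P,\tau,j)$ with $j\in[m_P]$. Number the elements of each $\mathcal E(P,\tau,i)$ independently and uniformly at random. The system $\mathcal S$ consists of the triples formed by $(P,\tau,j)$ and the $j$th pair of $\mathcal E(P,\tau,i)$. It is a triangle-free triple system, because $\Theta$ is triangle-free and frames are induced matchings.

To obtain $\mathcal T$, inflate each node of $\mathcal A$ to a copy of $\mathcal N$ and each node of $\mathcal C$ to a single triple. For $P=(I,J)$, label the positions $i\in[\ell]$ by the elements of $[3]\times I\times J$, using each equally often. The label of $i$ specifies the three points of the connecting triple.

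The blocks of $\mathcal T$ are, for each $I$, the union of all copies of $I$, and, for each $P$, the set of all points in nodes $(P,\tau,j)$. The latter set has $9|I||J|g_PN^2/\ell^2$ points. All points of a block lie in the same number of connecting triples of each block type, so this partition is equitable. Let $\iota$ be given by the orthonormal coordinates on the block-constant vectors. Counting triples gives properties (1) and (2). It remains to show that $\|Q_{\mathcal T}\|\le1$.

Write $\bar x$ for the orthogonal projection of $x$ onto the block-constant vectors. For a point $v$ in a node of $\mathcal C$, let $B(x)_v=\sum x_ux_w$, summed over the connecting triples $\{u,v,w\}$. Put $\eta=\exp(-\sqrt{\log N})$. As in the method of Kahn and Szemerédi [9], we treat large and small entries separately.

**Lemma 4.3.** *With probability $1-o(1)$ the following hold.*

(a) *Any two nodes of $\mathcal A$ are collinear with at most $\log^2N$ common nodes of $\mathcal C$.*

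(b) *Let $U\subseteq\mathcal A$ with $|U|\le n^{\varepsilon/10}$. If $t_c$ is the number of triples through $c\in\mathcal C$ with two nodes in $U$, then $\sum_c\max(t_c-1,0)\le(1+\varepsilon)|U|/2$.*

(c) *If $|x|\le1$ and $\rho_a\le2\eta$ for all $a\in\mathcal A$, then $|B(x)-B(\bar x)|=O(\varepsilon)$.*

*Proof.* The Chernoff bounds used below are valid for sampling without replacement [12].

(a) For fixed $P,\tau$ and two different positions, the number in question is hypergeometric with mean at most $d_P^2/m_P\le1$. Take a union bound over the pairs of nodes.

(b) Let $s=|U|$ and $e=\lfloor(1+\varepsilon)s/2\rfloor+1$. A violation yields $e$ pairs in $U$, each of which shares its node of $\mathcal C$ with a designated pair in $U$ that is not among these $e$. There are at most $N^ss^{4e}$ such configurations. Exposing the numbers of the designated pairs first, we see that each configuration has probability at most $(2/\min m_P)^e$. Since $m_P\gg n^2$, the total is at most $n^{-\varepsilon s/2}$ for large $n$. Now sum over $s\ge1$.

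(c) We first establish three estimates, each uniform in $x$.

*First, $\sum\mu_a\mu_b=O(\varepsilon^2)$, summed over the collinear pairs in $\mathcal A$.* (Compare [13].) Above an edge of $\Theta$, the differences of collinear pairs form a uniformly random set $D'\subseteq\mathbb Z_n$ of density $\sigma\gg1$. Let $\kappa=\lceil\log^2n\rceil$. By a union bound we may assume the following: whenever $a_1,\dots,a_\kappa,b_1,\dots,b_\kappa$ have distinct differences $b_j-a_i$, at most $2\sigma\kappa^2$ of these lie in $D'$.

Sample the $a_i$ and $b_j$ independently from two probability measures with atoms at most $4\eta$. The differences are distinct with probability $1-o(1)$, so $\Pr(b_1-a_1\in D')\le2\sigma+o(1)$. Apply this to the normalized masses on two fibres $\{u\}\times\mathbb Z_n$. Fibres of mass below $\eta$ contribute $o(1)$, and the estimate follows.

*Second,* fix $P$ and $\tau$. Let $G_i(j)$ be the term of $B(x)$ belonging to the $j$th pair of $\mathcal E(P,\tau,i)$, and let $f_i$ be its mean over $j$. For a point $p$ of $\mathcal N$, let $Y_p(u)$ be $\sqrt N$ times the mean of $x$ over the copies of $p$ above $u$. The function $Y_p$ has mean square at most one. With probability $1-o(1)$, all nontrivial character sums over each set $D$ are $o(n)$. Hence, if $p,p'$ are the points in the label of $i$,
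$$f_i=Y_p(u_i)Y_{p'}(u_i')/N+o(1/N).\tag{3}$$

*Third,* for $i\ne i'$ we claim that
$$\sum_jG_i(j)G_{i'}(j)=m_Pf_if_{i'}+o(1).\tag{4}$$
Take sets $X_1,\dots,X_4$ in the four fibres involved, with sizes $s_1,\dots,s_4$. By symmetry let $s_4$ be the largest size. Let $e$ count the $j$ whose two pairs lie in $X_1\times X_2$ and $X_3\times X_4$. Then $e\le s_1s_2$, and $e$ is hypergeometric with mean $e_0\le s_1s_2s_3s_4/m_P$.

Put $h=10s_4\log n$. By a union bound we may assume that $|e-e_0|\le3\sqrt{e_0h}+3h$ for all choices of the sets. If $e_0<h$, then $e\le7h$ and so $e\le\sqrt{7hs_1s_2}$. In all cases,
$$|e-e_0|\le6\sqrt{e_0h}+\sqrt{7hs_1s_2}.$$

By binary expansion, each of the four vectors in (4) is a sum of $O(\log n)$ vectors $\pm\lambda\mathbf 1_X$ with $\lambda\le2\eta$ and $\lambda^2|X|\le1$, up to entries of size $n^{-5}$. For each choice of four summands,
$$\lambda_1\lambda_2\lambda_3\lambda_4\,|e-e_0|\ll\sqrt{(\log n)/n}+\eta\sqrt{\log n}.$$
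Summing over the $O(\log^4n)$ choices proves (4).

By the first and third estimates, replacing every $G_i(j)$ by $f_i$ changes $B(x)$ by $O(\varepsilon)$ in norm. By (3), Lemma 4.2 and $m_P|\mathcal F|\ell^2=O(N^2)$, replacing $f_i$ by $\mathbb EY_p\,\mathbb EY_{p'}/N$ changes it by a further $O(\varepsilon)$. Since all labels occur equally often, the result is $B(\bar x)$. ∎

*Proof of Theorem 4.1.* Fix an outcome as in Lemma 4.3. Put $Q=Q_{\mathcal T}$ and $\Lambda=\|Q\|$, and suppose that $\Lambda>1$. Write $Q=Q_0-3S$, where $Q_0$ is the sum of the cubics of the nodes and $S(x)=\langle x,B(x)\rangle$. Since $\|Q_0\|\le1$, evaluating $S$ at the entrywise absolute value of $x$ gives
$$\sum_{T\text{ connecting}}|x^T|\le\Lambda|x|^3.\tag{5}$$

Let $x=\bar x+w$ be any unit vector. Let $X$ be the set of nodes $a\in\mathcal A$ with $\rho_a>\eta$, so that $|X|=N^{o(1)}$. Let $\mathcal S_X$ consist of the triples that meet $X$, and let $S_X$ be the corresponding part of $S$.

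Apply Lemma 4.3(c) to $x$ and to $w$, both set to zero on $X$. Their projections are within $o(1)$ of $\bar x$ and of $0$. Hence
$$(S-S_X)(x)=S(\bar x)+O(\varepsilon),\qquad(S-S_X)(w)=O(\varepsilon).$$

Next we show that $S_X(x)=S_X(w)+O(\varepsilon\Lambda)$. On $X$ and on the $N^{1+o(1)}$ nodes of $\mathcal C$ used by $\mathcal S_X$, the vector $\bar x$ has norm $o(1)$. By (5), this part of $\bar x$ contributes $o(1)\Lambda$. The rest contributes $\langle w,b\rangle$, where $b_v$ is the sum of $w_u\bar x_{u'}$ over the connecting triples $\{u,u',v\}$ with $u$ in a node of $X$ and $u'$ in a node of $\mathcal A\setminus X$. Each node of $\mathcal A$ lies in at most $\sigma N$ triples, so the coordinates of $b$ with a single term contribute at most $\sigma$ to $|b|^2$. By (a) there are only $N^{o(1)}$ other nonzero coordinates, and they contribute $o(1)$.

Finally, $Q_0(x)-Q_0(w)$ and $Q_0(\bar x)$ are $o(1)$. With $Q_X=Q_0-3S_X$ we have shown that
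$$Q(x)=Q(\bar x)+Q(w)+O(\varepsilon\Lambda),\qquad Q(w)=Q_X(w)+O(\varepsilon).\tag{6}$$

By (a), only $N^{o(1)}$ nodes of $\mathcal C$ lie in two or more triples of $\mathcal S_X$. Given any $r$ triples of $\mathcal S_X$, apply (b) to the nodes of $\mathcal A$ covered by those among them that pass through such a node. It follows that the $r$ triples meet at least $2r/(1+\varepsilon)$ tokens.

Give each triple two slots. By the fractional form of Hall's theorem, there is a fractional matching of slots to tokens that covers each slot to the extent $1/(1+\varepsilon)$. It is a convex combination of matchings. In the resulting random matching, each triple has an empty slot with probability at most $2\varepsilon$. By (5), deleting these triples gives, for some outcome, an orientable subsystem whose cubic $Q'$ satisfies
$$Q_X(w)=Q'(w)+O(\varepsilon\Lambda).\tag{7}$$

We have $Q(\bar x)\le|\bar x|^3$ by assumption, and $\|Q'\|\le1$ by Lemma 3.3. So (6) and (7) give $\Lambda\le1+O(\varepsilon\Lambda)$, whence $\Lambda\le2$. By equitability, $Q(x)-Q(\bar x)-Q(w)$ is linear in $\bar x$ and quadratic in $w$. As (6) and (7) hold for every unit vector, homogeneity gives
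$$Q(x)\le\alpha^3+\beta^3+C\varepsilon\beta^2,\qquad\alpha=|\bar x|,\quad\beta=|w| .$$

Now choose $x$ with $Q(x)=\Lambda>1$. Since $1-\alpha^3-\beta^3\ge\alpha^2\beta^2$, we get $\alpha^2<C\varepsilon$. Hence $Q'(x)\ge1-O(\sqrt\varepsilon)$. By Lemma 3.3, the mass of $x$ outside one triple or node is $O(\varepsilon^{1/8})$.

By (5), applied to vectors that are constant on nodes, $\mathcal S$ satisfies the hypothesis of Lemma 3.1 with a constant $K$ depending only on $\mathcal N$. For small $\varepsilon$ that lemma gives $Q(x)\le1$, a contradiction. ∎

## 5. Hyperbolic cubics as sections of matroids

All mixed terms of $F_\theta$ have the same sign. To produce a cubic $q$ with arbitrary signs, we use differences of variables. Let $q^+$ be obtained from $q$ by taking the absolute values of its coefficients.

**Lemma 5.1.** *Let $q$ be a rational cubic in $m$ variables. There is a triple system $\mathcal N$ of girth at least five with an equitable partition into blocks $U,V_1,V_2$ and $W_i^\pm$ for $i\in[m]$, where $|V_j|=3|U|$ and $|W_i^+|=|W_i^-|$, with the following property. Let $u,v_j,w_i^\pm$ be the coordinates on $Z$, and put $y=(w^+-w^-)/\sqrt2$ and $s=(w^++w^-)/\sqrt2$. Then $Q_{\mathcal N}|_Z=\lambda G$, where*
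$$G=u^3+\tfrac32u(|y|^2-|s|^2)+\delta q(y)-\delta q^+(s)$$
*and $\lambda,\delta$ are positive rational numbers with $\delta\|q^+\|\le2$.*

*Proof.* Choose a positive integer $D$ such that $Dq$ is integral, and a large integer $k$. We begin with a system in which repeated points and triples are allowed. Let $U=\{o\}$, let $|V_j|=3$, and number the points of each $W_i^\pm$ by $l\in[18k^2]$. We take the following triples.

- A partition into triples of every block other than $U$. On $Z$ these cancel the cubes of the points of those blocks.
- For all $i$ and $l$, the triple formed by $o$ and the $l$th points of $W_i^+$ and $W_i^-$.
- For each term $a\,x_{i_1}x_{i_2}x_{i_3}$ of $Dq$, each $l$, and each choice of signs with $\sigma_1\sigma_2\sigma_3=-\operatorname{sgn}a$, exactly $|a|$ copies of the triple of the $l$th points of $W_{i_1}^{\sigma_1},W_{i_2}^{\sigma_2},W_{i_3}^{\sigma_3}$.

The partition is equitable, and the cubic on block-constant vectors is $G$ with $\delta=D/k$.

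Free groups are residually finite, so the incidence multigraph has a finite cover without cycles of length at most eight. Taking disjoint copies, we may assume that the cover has the same degree $\lambda^{-2}$ over all components, with $\lambda^{-1}$ an integer. This cover is the incidence graph of the required $\mathcal N$. ∎

We now come to the main result.

**Theorem 5.2.** *Let $f$ be a cubic form with rational coefficients that is hyperbolic with respect to $e$, with $f(e)>0$. There are a simple matroid $M$ of rank three with the half-plane property and a real linear map $L$ such that $f=h_M\circ L$. The hyperbolicity cone of $f$ is the preimage under $L$ of the hyperbolicity cone of $h_M$.*

*Proof.* We may move $e$ to a rational point. By Lemma 2.1 we can then assume that $f=H_q$, with $q$ rational and $\|q\|\le1$. Take $\mathcal N$ from Lemma 5.1, and put
$$\vartheta=\lambda\theta,\qquad r^2=|y|^2+|s|^2,\qquad\omega(u,r)=u^3+\tfrac32ur^2+\delta r^3 .$$
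Since $|\delta q^+(s)|\le2|s|^3$, considering the two signs of $u$ shows that
$$G\le\omega(|u|,r)\qquad\text{whenever }|u|\ge r.\tag{8}$$

*Choice of the coefficients.* Let $\mathcal P$ consist of $(U,U)$ with coefficient $g_0$, the pairs $(U,W_i^\pm)$ with coefficient $g_1$, and the pairs $(V_j,U)$ and $(V_j,W_i^\pm)$ with coefficient $g_2=36/13$. Then $\sum_Pg_Pz_I^2z_J^2=b(u^2,r^2,|v|^2)$, where
$$b(A,R,V)=g_0A^2+g_1AR+g_2V(A+R).$$
Put $u_0=\frac12$, $r_0=\frac13$, $\omega_0=\omega(u_0,r_0)$ and $v_0=(\frac{11}{36}+\frac13\vartheta\omega_0)^{1/2}$. At the point given by $u_0,r_0,v_0$ we require
$$b_A=1-\frac{\vartheta\,\omega_u}{3u_0},\qquad b_R=1-\frac{\vartheta\,\omega_r}{3r_0},\qquad b_V=1,\tag{9}$$
where subscripts denote partial derivatives. The last equation holds by the choice of $g_2$. The other two determine $g_0,g_1\in\mathbb Q[\theta]$ of degree at most one, with $g_0(0)=20/117$ and $g_1(0)=8/13$. At this point, using Euler's identity for the second equation, we have
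$$u_0^2+r_0^2+v_0^2=\tfrac13(2+\vartheta\omega_0),\qquad b=\tfrac13(1-\vartheta\omega_0).\tag{10}$$

*The norm of $F_\theta$.* On the nonnegative part of the unit sphere in $\mathbb R^4$ consider
$$\Psi_\theta(u,r,\nu,\gamma)=\vartheta\,\omega(u,r)+3\gamma\sqrt{b(u^2,r^2,\nu^2)}.$$
By (9) and (10), the vector $p_\theta=(u_0,r_0,v_0,\sqrt b)$ has norm one and satisfies $\nabla\Psi_\theta(p_\theta)=3p_\theta$. So it is a critical point with value one.

For $\theta=0$, the form $b$ is negative definite on the plane $A+R+V=0$, because $g_2>g_0$ and $(2g_2-g_1)^2<4g_2(g_2-g_0)$. Moreover $\Psi_0=3\gamma(1-\gamma^2)\sqrt{b(A,R,V)}$, with $(A,R,V)$ in the standard simplex. Hence $p_0$ is the unique maximum of $\Psi_0$, and it is nondegenerate. For small $\theta$ it follows that $\Psi_\theta\le1$ on a fixed neighbourhood of $p_0$, on which we may assume $u>r$.

Let $(z,c)$ be a unit vector. If $(|u|,r,|v|,|c|)$ lies in this neighbourhood, then $F_\theta\le\Psi_\theta\le1$ by (8) and Cauchy–Schwarz. Otherwise $F_0\le\Psi_0$ stays below one by a fixed margin. Thus $\|F_\theta\|\le1$ for small $\theta$, and Theorem 4.1 gives $\mathcal T$ and $\iota$. By Lemma 2.3, the matroid $M=M(\mathcal T)$ has the half-plane property.

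*The section.* For an angle $\varphi$, define $(z,c)$ as a function of $(t,x)$ by
$$u=u_0t,\quad v=v_0t(\cos\varphi,\sin\varphi),\quad y=r_0x,\quad s=0,\quad c_P=-\sqrt{g_P}\,z_Iz_J/t .$$
This map is linear, because every pair in $\mathcal P$ contains $U$, $V_1$ or $V_2$. Substituting gives
$$H_{F_\theta}(t,z,c)=t^3-3t|z|^2+3b/t+2\vartheta G=\alpha t^3-\beta t|x|^2+2\kappa q(x)$$
for constants $\alpha,\beta$ and $\kappa=\vartheta\delta r_0^3>0$. With $r=r_0\varrho$ we have
$$\alpha-\beta\varrho^2+2\kappa\varrho^3=1-3(u_0^2+r^2+v_0^2)+3b(u_0^2,r^2,v_0^2)+2\vartheta\,\omega(u_0,r).$$
By (9) and (10), the right side has a double zero at $\varrho=1$. Hence $\alpha=\kappa$ and $\beta=3\kappa$, which means that $H_{F_\theta}(t,z,c)=\kappa H_q(t,x)$.

Put $L_0(t,x)=\iota(z,c)$. To apply Lemma 2.3 we need the coordinates of $L_0(t,x)$ to sum to $t$. In Theorem 4.1(2) the terms involving $x$ cancel, since $w^+=-w^-$. What remains is $t$ times
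$$O(\sqrt N)-\frac{3N|U|}\ell\Bigl(g_0u_0^2+\sqrt3\,g_2u_0v_0(\cos\varphi+\sin\varphi)\Bigr).$$
As $N\to\infty$, this tends to $-\infty$ for $\varphi=\pi/4$ and to $+\infty$ for $\varphi=5\pi/4$. For large $N$ we can therefore choose $\varphi$ so that it equals one. Then $6h_M\circ L_0=\kappa H_q$.

By (10) we have $|L_0(1,0)|<1$. So $L_0(1,0)$ is an interior point of the cone of $h_M$, by Lemmas 2.1 and 2.3. A positive multiple of $L_0$ is the required map $L$. ∎

### 5.1. Spectrahedral matroids and sums of squares

Following [15], a matroid with the half-plane property is *spectrahedral* if its hyperbolicity cone is spectrahedral.

**Corollary 5.3.** *The following are equivalent:*

1. *Every matroid of rank three with the half-plane property is spectrahedral.*
2. *Every hyperbolic cubic with rational coefficients has a spectrahedral hyperbolicity cone.*

*The same equivalence holds for spectrahedral shadows.*

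*Proof.* Both classes of cones are closed under linear preimages, so Theorem 5.2 shows that (1) implies (2). The converse is clear. ∎

The last result shows that certifying a Rayleigh difference by sums of squares, as in [22, 15], cannot succeed for all matroids with the half-plane property.

**Corollary 5.4.** *There is a matroid $M$ of rank three with the half-plane property such that $g\cdot\Delta_{ij}h_M$ is not a sum of squares for any $i\ne j$ and any positive definite form $g$, including $g=1$.*

*Proof.* The quartic
$$\chi=b_1^4+b_2^2b_3^2+b_2^2b_4^2+b_3^2b_4^2-4b_1b_2b_3b_4$$
is nonnegative but not a sum of squares [8]. Write $b=(b_0,b')\in\mathbb R\times\mathbb R^4$. For small rational $\epsilon>0$, the form $3(|b|^4-\epsilon\chi(b'))$ has a positive definite rational Gram matrix. So it equals $|\Phi(b)|^2$ for a vector $\Phi$ of rational quadratic forms. The cubic $q(a,b)=\frac32\langle a,\Phi(b)\rangle$ satisfies $\|q\|\le1$. Let $M$ and $L_0$ be constructed from $q$ as in the proof of Theorem 5.2.

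For small $b'$, define an analytic family of unit vectors $x=(a,b)$ by $|b|^2=\frac23$, $b_0>0$ and $a=\Phi/(\sqrt3|\Phi|)$. Direct calculation gives
$$q(x)=\bigl(1-\tfrac94\epsilon\chi(b')\bigr)^{1/2},\qquad\nabla q(x)-3x=O(|b'|^3).$$

Let $(z,c)$ correspond to $(1,x)$. By (9) and (10), all partial derivatives of $H_{F_\theta}$ vanish at $(1,z,c)$, except those in the directions $y$. These form a constant multiple of $\nabla q(x)-3x$. By Theorem 4.1(1) and Lemma 2.3, every $\partial_ih_M$ is therefore $O(|b'|^3)$ at $L_0(1,x)$. At the same point we have $h_M=\frac\kappa3(q(x)-1)$. Also $\partial_i\partial_jh_M\ge1-3\theta>0$ there, by Theorem 4.1(2).

It follows that the lowest degree part of the power series $(g\,\Delta_{ij}h_M)(L_0(1,x))$ in $b'$ is a positive multiple of $\chi$. The lowest degree part of a sum of squares of real power series is a sum of squares, so $g\,\Delta_{ij}h_M$ is not a sum of squares. ∎

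**Remark 5.5.** Rationality enters because coefficients are realized as numbers of triples. We do not know whether Theorem 5.2 holds for all hyperbolic cubics with real coefficients.

## References

[1] N. Alon. Explicit Ramsey graphs and orthonormal labelings. *Electron. J. Combin.* 1 (1994), R12.

[2] N. Alon, A. Moitra, B. Sudakov. Nearly complete graphs decomposable into large induced matchings and their applications. *J. Eur. Math. Soc.* 15 (2013).

[3] N. Amini, P. Brändén. Non-representable hyperbolic matroids. *Adv. Math.* 334 (2018).

[4] G. Blekherman, M. Kummer, R. Sanyal, K. Shu, S. Sun. Linear principal minor polynomials: hyperbolic determinantal inequalities and spectral containment. *Int. Math. Res. Not.* (2023).

[5] P. Brändén. Polynomials with the half-plane property and matroid theory. *Adv. Math.* 216 (2007).

[6] P. Brändén. Obstructions to determinantal representability. *Adv. Math.* 226 (2011).

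[7] Y.-B. Choe, J. Oxley, A. Sokal, D. Wagner. Homogeneous multivariate polynomials with the half-plane property. *Adv. Appl. Math.* 32 (2004).

[8] M.-D. Choi, T.-Y. Lam. Extremal positive semidefinite forms. *Math. Ann.* 231 (1977).

[9] J. Friedman, J. Kahn, E. Szemerédi. On the second eigenvalue of random regular graphs. *Proc. STOC* (1989).

[10] L. Gårding. An inequality for hyperbolic polynomials. *J. Math. Mech.* 8 (1959).

[11] J. W. Helton, V. Vinnikov. Linear matrix inequality representation of sets. *Comm. Pure Appl. Math.* 60 (2007).

[12] W. Hoeffding. Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* 58 (1963).

[13] S. Konyagin, I. Shkredov. On subgraphs of random Cayley sum graphs. *European J. Combin.* 70 (2018).

[14] M. Kummer, T. Netzer. The generalized Lax conjecture for strictly hyperbolic polynomials. arXiv:2609.24542.

[15] M. Kummer, B. Sert. Matroids on eight elements with the half-plane property and related concepts. arXiv:2111.09610.

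[16] A. Lewis, P. Parrilo, M. Ramana. The Lax conjecture is true. *Proc. Amer. Math. Soc.* 133 (2005).

[17] T. Motzkin, E. Straus. Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.* 17 (1965).

[18] T. Netzer. Clifford realizations of hyperbolic cubics. arXiv:2609.12957.

[19] OpenAI. A nonspectrahedral hyperbolicity cone. Preprint, github.com/openai/math (2026).

[20] OpenAI. Hyperbolicity cones without semidefinite lifts. Preprint, github.com/openai/math (2026).

[21] J. Saunderson. Certifying polynomial nonnegativity via hyperbolic optimization. *SIAM J. Appl. Algebra Geom.* 3 (2019).

[22] D. Wagner, Y. Wei. A criterion for the half-plane property. *Discrete Math.* 309 (2009).
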